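# Entanglement asymmetry along the critical line of the XXZ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement asymmetry of an interval of $\ell$ sites in the ground state of the critical XXZ spin chain. We consider the $U(1)$ group of rotations around an axis in the easy plane and the full $SU(2)$ group. Working on the lattice and without the replica trick, we prove that the asymmetry equals $\frac12\log\ell+O(1)$ and $\log\ell+O(1)$, respectively, for every anisotropy $-1<\Delta<1$. For $0\le\Delta<1$, we extend this to all real Rényi indices $n>1$ and determine the constant term of the von Neumann asymmetry for both groups. The two constants are fixed by a single structure factor, and one combination of them is independent of $\Delta$.

## 1 Introduction

A many-body state can break a symmetry by different amounts in different regions of space, and a local order parameter records only part of this information. The entanglement asymmetry [1] measures the breaking in a region by comparing its reduced density matrix with the average of that matrix over the group. In resource theory the same quantity is the relative entropy of asymmetry [2]. It entered many-body physics as a probe of symmetry restoration after a quench and of the quantum Mpemba effect [1, 3].

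At equilibrium, the asymmetry of a continuous group is expected to grow logarithmically with the size $\ell$ of the region. Capizzi and Vitale found that, in matrix product states, the coefficient is half the number of broken generators [4]. Fossati, Ares, Dubail and Calabrese obtained logarithmic growth in conformal field theory, where the group elements become defect lines [5]. More recently, Sant'Ana expressed the $U(1)$ constant through the charge variance for gapped Gaussian and matrix product states, and applied the formula to the gapped XYZ chain [6]. These calculations are made at integer Rényi index, and the von Neumann asymmetry is reached by analytic continuation. Rigorous upper bounds are known for clustering states [7].

The critical XXZ chain, which is both interacting and gapless, was considered by Lastres, Murciano, Ares and Calabrese [8]. For a broken $U(1)$ subgroup, they obtained the second Rényi asymmetry from an ansatz supported by numerics and by perturbation theory around $\Delta=1$. For $SU(2)$, they conjectured the form of the charged moments. They found the leading terms $\frac12\log\ell$ and $\log\ell$, constants that involve unknown defect tensions, and a correction of order $\log\ell/\ell$. They left open the tensions and the extension to the full critical line.

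Here we prove the leading terms on the whole line $-1<\Delta<1$ and compute the von Neumann constants for $0\le\Delta<1$, a range that contains all the couplings studied in [8]. We write $\omega$ for the ground state, and set $d=1$ for the $U(1)$ group of rotations around $x$ and $d=2$ for $SU(2)$.

**Theorem.**

*(i) For $-1<\Delta<1$,*
$$\Delta S_A=\frac d2\log\ell+O(1),\tag{1.1}$$
*and $\Delta S_A^{(n)}\ge\frac d2\log\ell-O(1)$ for every real $n>1$. There are $c,C>0$ such that the charged moments of every integer order satisfy*
$$|Z_n(\mathbf g)|\le C^n\,\mathrm{Tr}\rho^n\,\exp\Big(-c\ell\sum_{j=1}^n\sin^2\theta_{g_j}\Big),\tag{1.2}$$
*where $\theta_g$ is the angle by which $g\in SU(2)$ moves the $z$ axis.*

*(ii) For $0\le\Delta<1$ and every real $n>1$, $\Delta S_A^{(n)}=\frac d2\log\ell+O(1)$.*

*(iii) For $0\le\Delta<1$, the structure factor*
$$\chi=\lim_{\ell\to\infty}\frac1\ell\sum_{i,j=1}^\ell\omega(S_i^xS_j^x)\tag{1.3}$$
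*exists and is positive, and*
$$\Delta S_A^{U(1)}=\frac12\log\frac{\pi e\chi\ell}{2}+o(1),\qquad \Delta S_A^{SU(2)}=\log(e\chi\ell)+o(1).\tag{1.4}$$

Eliminating $\chi$ from Eq. (1.4) gives a relation with no free parameter,
$$\lim_{\ell\to\infty}\Big(\Delta S_A^{SU(2)}-2\Delta S_A^{U(1)}\Big)=\log\frac2\pi,\qquad 0\le\Delta<1.\tag{1.5}$$
Our error terms are too large to test the $\log\ell/\ell$ correction of [8].

Sec. 2 contains the definitions and rewrites the asymmetry as a conditional entropy. Sec. 3 introduces the chain and four estimates on its low-energy states. We prove the theorem for $U(1)$ in Sec. 4 and for $SU(2)$ in Sec. 5, and conclude in Sec. 6. Two appendices contain the proofs of the estimates and of a Gaussian limit for the charge.

## 2 Entanglement asymmetry as a conditional entropy

Let $\rho$ be the reduced density matrix of a region $A$, on whose Hilbert space $\mathcal H_A$ a compact group $G$ acts by unitaries $U_g$. We write $X_G=\int_G dg\,U_gXU_g^\dagger$ for the average over the normalised Haar measure. We denote the Schatten norms by $\|\cdot\|_p$ and the operator norm by $\|\cdot\|$. The entanglement asymmetry and its Rényi version are
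$$\Delta S_A=S(\rho_G)-S(\rho)=S(\rho\|\rho_G),\qquad \Delta S_A^{(n)}=\frac{n}{n-1}\log\frac{\|\rho\|_n}{\|\rho_G\|_n}.\tag{2.1}$$
For integer $n$, the charged moments are $Z_n(\mathbf g)=\mathrm{Tr}(\rho U_{g_1}\cdots\rho U_{g_n})$.

For both of our groups, the average of $\rho$ reduces to an integral over a region $D$ of dimension $d$ and volume $|D|$,
$$\rho_G=\frac1{|D|}\int_D du\,U_u\rho U_u^\dagger ,\tag{2.2}$$
with $U_u$ smooth in $u$. Define $W:L^2(D)\otimes\mathcal H_A\to\mathcal H_A$ by $Wf=|D|^{-1/2}\int_D du\,U_u\rho^{1/2}f(u)$. Then $WW^\dagger=\rho_G$. The operator $\Gamma=W^\dagger W$ is therefore a state of finite rank with the same entropy as $\rho_G$, and its kernel is
$$\Gamma(u,v)=|D|^{-1}\rho^{1/2}U_u^\dagger U_v\,\rho^{1/2}.\tag{2.3}$$
Its marginal on $\mathcal H_A$ is $\rho$. Its marginal $\Gamma_1$ on $L^2(D)$ has kernel $|D|^{-1}\mathrm{Tr}(\rho U_u^\dagger U_v)$. Hence
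$$\Delta S_A=S(\Gamma)-S(\rho)\le S(\Gamma_1)\tag{2.4}$$
by subadditivity. We will obtain Eq. (1.4) by showing that $\Gamma$ approaches the product of $\rho$ and a heat kernel on $D$.

## 3 The XXZ spin chain and its low-energy states

On a ring with an even number $L$ of sites, the Hamiltonian is
$$H_L=\sum_{j=1}^L\big(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y+\Delta S_j^zS_{j+1}^z\big),\qquad -1<\Delta<1.\tag{3.1}$$
Its ground state is unique and has zero magnetisation along $z$ [9]. We call its energy $E_L$ and let $\omega$ be any limit point of these states as $L\to\infty$. By uniqueness, $\omega$ is invariant under translations, under rotations around $z$, and under the rotation by $\pi$ around $x$.

We take $A=\{1,\dots,\ell\}$ with $\ell\ge4$, and set $Q^a=\sum_{j\in A}S_j^a$. Let $H_A$ be the open chain on $A$ and $E_A$ its lowest eigenvalue. We define
$$\tilde H=H_A-E_A,\qquad K=e^{-\tau\tilde H},\qquad \tau=1/3 .$$
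The constants $c,C>0$ may depend on $\Delta$ and change from line to line. They never depend on $\ell$.

For $0\le\Delta<1$ we rely on two results from the literature.

**Gaussian domination** [10]. Let $J_x=1$ and $J_z=\Delta$. If $J_a>0$, then for all real $b_j$,
$$H_L-\sum_jb_j(S_j^a+S_{j+1}^a)\ \ge\ E_L-\frac1{2J_a}\sum_jb_j^2 .\tag{3.2}$$

**Clustering** [11]. The ring ground states converge, and $\omega(XY_j)\to\omega(X)\omega(Y)$ as $|j|\to\infty$, where $X,Y$ are local and $Y_j$ is the translate of $Y$ by $j$ sites. This is part of Ryan's main theorem. His anisotropy is $-\Delta$, after a rotation by $\pi$ around $z$ on every other site.

The following estimates are proved in Appendix A. The first three hold for all $-1<\Delta<1$.

**Lemma 1.** *With $C_0=e^9$, we have $\|K^{-1}\rho^{1/2}\|_p\le C_0\|\rho^{1/2}\|_p$ for all $1\le p\le\infty$.*

**Lemma 2.** *For all $g\in SU(2)$, $\|KU_gK\|\le e^{-c\ell\sin^2\theta_g}$.*

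**Lemma 3.** *For $a=x,y,z$, $\omega\big((Q^a)^2\big)\le3\ell$.*

**Lemma 4.** *If $0\le\Delta<1$, then $(Q^a)^2\le2\ell(\tilde H+5)$ for $a=x,y$.*

Lemma 1 says that $\rho$ is concentrated at energies of order one above the ground state of $A$, and that the same is true of all its powers. It lets us transfer the operator bounds of Lemmas 2 and 4 to every Rényi index without knowing the size of $\mathrm{Tr}\rho^n$.

## 4 Breaking of the $U(1)$ subgroup

In this section, $G$ consists of the rotations $e^{i\alpha Q^x}$ and $d=1$. We keep $d$ explicit wherever the argument will be reused for $SU(2)$.

### 4.1 Charged moments

**Exponential decay.** Write $\rho^{1/2}=KY$, so that $\|Y\|_{2n}^2\le C_0^2\|\rho\|_n$ by Lemma 1. Since $\rho^{1/2}U_g\rho^{1/2}=Y^\dagger(KU_gK)Y$, Lemma 2 and Hölder's inequality give
$$\|\rho^{1/2}U_g\rho^{1/2}\|_n\le C_0^2\,e^{-c\ell\sin^2\theta_g}\|\rho\|_n\tag{4.1}$$
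for all $n\ge1$ and $g\in SU(2)$. The moment $Z_n(\mathbf g)$ is the trace of a product of $n$ such operators, so Hölder's inequality yields Eq. (1.2). In the language of [5, 8], every defect that does not preserve the anisotropy axis has a strictly positive tension.

**Small angles.** By Eq. (4.1), only rotations within about $\ell^{-1/2}$ of a symmetry matter. In that window we have the following result, proved in Appendix B.

**Proposition 5.** *Let $0\le\Delta<1$. Then $\omega((Q^z)^2)=o(\ell)$, the limit (1.3) exists, and for every real $s$,*
$$\big\|\rho^{1/2}e^{isQ^x/\sqrt\ell}\rho^{1/2}-e^{-\chi s^2/2}\rho\big\|_1\to0 .\tag{4.2}$$

The trace of Eq. (4.2) is a central limit theorem for the full counting statistics studied in [12]. The convergence in trace norm says in addition that the fluctuations of $Q^x/\sqrt\ell$ decouple from the rest of the chain. Comparing with Eq. (4.1) gives $e^{-\chi s^2/2}\le C_0^2e^{-cs^2}$ for all $s$. Thus $\chi\ge2c>0$.

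### 4.2 Rényi entanglement asymmetry

**Lower bound.** Let $\kappa=\|(K^2)_G\|$. Define $V:L^2(G)\otimes\mathcal H_A\to\mathcal H_A$ by $Vf=\int dg\,U_gKf(g)$. Then $(K^2)_G=VV^\dagger$, while $V^\dagger V$ has kernel $KU_g^\dagger U_{g'}K$. The Schur test and Lemma 2 give
$$\kappa\le\int_Gdg\,e^{-c\ell\sin^2\theta_g}\le C\ell^{-d/2}.\tag{4.3}$$
The completely positive map $X\mapsto(KXK)_G$ has norm at most $1$ in the trace norm, and norm $\kappa$ in the operator norm. By Riesz–Thorin interpolation, its norm with respect to $\|\cdot\|_n$ is at most $\kappa^{1-1/n}$. It maps $YY^\dagger$ to $\rho_G$, so $\|\rho_G\|_n\le C_0^2\kappa^{1-1/n}\|\rho\|_n$. Therefore
$$\Delta S_A^{(n)}\ge-\log\kappa-\frac{2n}{n-1}\log C_0\ge\frac d2\log\ell-O(1).\tag{4.4}$$

**Upper bound.** Let $0\le\Delta<1$ and $R=(Q^x)^2$. Let $\Pi$ be the spectral projector onto $R\le\Lambda\ell$. Lemma 4 gives $\|KRK\|\le C\ell$, and hence $\|(1-\Pi)K\|\le\sqrt{C/\Lambda}$. We fix $\Lambda$, independent of $\ell$, so that this is at most $1/(2C_0)$. Lemma 1 then gives $\|(1-\Pi)\rho^{1/2}\|_{2n}\le\frac12\|\rho^{1/2}\|_{2n}$, and so
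$$\|\rho^{1/2}\Pi\rho^{1/2}\|_n=\|\Pi\rho^{1/2}\|_{2n}^2\ge\tfrac14\|\rho\|_n .\tag{4.5}$$
The projector $\Pi$ is a sum of $N\le2\sqrt{\Lambda\ell}+1$ eigenprojectors $\Pi_q$ of $Q^x$. The average $\rho_G$ is the direct sum of all the blocks $\Pi_q\rho\Pi_q$. The triangle and Hölder inequalities give
$$\|\rho^{1/2}\Pi\rho^{1/2}\|_n\le\sum_{q^2\le\Lambda\ell}\|\Pi_q\rho\Pi_q\|_n\le N^{1-1/n}\|\rho_G\|_n .\tag{4.6}$$
Hence $\Delta S_A^{(n)}\le\log N+\frac n{n-1}\log4$. Together with Eq. (4.4), this proves part (ii) for $U(1)$.

### 4.3 Von Neumann entanglement asymmetry

Since $\rho$ commutes with $e^{i\pi Q^x}$, Eq. (2.2) holds with $D=[-\pi/2,\pi/2]$ and $U_u=e^{iuQ^x}$. The distance $\vartheta$ between $u$ and $v$ equals the angle $\theta_g$ of the rotation $U_u^\dagger U_v$.

Let $\mathcal L\ge0$ be the Neumann Laplacian on $D$. We use three standard facts about its heat kernel as $t\to0$ [13]:

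- The kernel is bounded by $Ct^{-d/2}e^{-\vartheta^2/Ct}$.
- For a fixed interior point $u$ and $\vartheta=O(\sqrt t)$, it is asymptotic to $(4\pi t)^{-d/2}e^{-\vartheta^2/4t}$.
- Its trace is
$$\zeta(t)=\mathrm{Tr}\,e^{-t\mathcal L}=|D|(4\pi t)^{-d/2}(1+o(1)).\tag{4.7}$$

**Leading order.** The Gibbs variational principle and the Golden–Thompson inequality give $S(\rho\|\rho_G)\ge\mathrm{Tr}\rho\log K^2-\log\mathrm{Tr}\rho_GK^2$. We have $\mathrm{Tr}\rho_GK^2\le\kappa$. By Jensen's inequality and Lemma 1, $-\mathrm{Tr}\rho\log K^2\le\log\mathrm{Tr}\rho K^{-2}\le2\log C_0$. Thus $\Delta S_A\ge\frac d2\log\ell-O(1)$.

In the other direction, Eq. (2.4) and the Gibbs variational principle for $\Gamma_1$ give
$$\Delta S_A\le t\,\mathcal E+\log\zeta(t),\qquad\mathcal E=\frac1{|D|}\int_Ddu\;\omega\big(\nabla U_u^\dagger\cdot\nabla U_u\big).\tag{4.8}$$
Here $\mathcal E$ is the expectation of the quadratic form of $\mathcal L$ in $\Gamma_1$, and in the present case $\mathcal E=\omega((Q^x)^2)$. Taking $t=1/\ell$ and using Lemma 3 proves Eq. (1.1).

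**The constant term.** From now on $0\le\Delta<1$, $t=1/(2\chi\ell)$ and $\zeta=\zeta(t)$. Since $\mathcal E/\ell\to d\chi$, Eq. (4.8) gives
$$\Delta S_A\le\log\zeta+\frac d2+o(1).$$
To prove the reverse inequality, let $\gamma=e^{-t\mathcal L}/\zeta$. Let $\tilde\Gamma$ be the operator with kernel $|D|^{-1}\rho^{1/4}U_u^\dagger U_v\rho^{1/4}$, so that $\Gamma=\rho^{1/4}\tilde\Gamma\rho^{1/4}$. We first show that
$$\delta^2:=\zeta\,\|\tilde\Gamma-\gamma\otimes\rho^{1/2}\|_2^2\to0 .\tag{4.9}$$

The squared norm is the integral over $D\times D$ of $\|\rho^{1/4}X\rho^{1/4}\|_2^2$, with $X=|D|^{-1}U_u^\dagger U_v-\gamma(u,v)$. This integrand obeys
$$\|\rho^{1/4}X\rho^{1/4}\|_2^2\le\|X\|\,\|\rho^{1/2}X\rho^{1/2}\|_1 .$$
By Eq. (4.1) and the heat kernel bound, it is at most $Ce^{-c\ell\sin^2\vartheta}$.

The pairs with $\pi-\vartheta\le r$ have measure $O(r^{d+1})$. The region $\vartheta>\pi/2$ therefore contributes $O(\zeta\ell^{-(d+1)/2})=o(1)$ to $\delta^2$.

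In the region $\vartheta\le\pi/2$, we use normal coordinates $w/\sqrt\ell$ for $v$ around $u$. The Jacobian compensates $\zeta=O(\ell^{d/2})$, and the integrand is dominated by $Ce^{-c|w|^2}$. At fixed $w$ and interior $u$, we have $|D|\gamma(u,v)\to e^{-\chi|w|^2/2}$, so the integrand tends to zero by Eq. (4.2). Dominated convergence proves Eq. (4.9).

Now fix $\eta>0$ and put $\sigma=(e^{-t\mathcal L}+\eta)/\zeta$. Restricting $\mathcal H_A$ to the support of $\rho$, we can write Eq. (2.4) as
$$\Delta S_A=-\mathrm{Tr}\,\Gamma_1\log\sigma-S(\Gamma\|\sigma\otimes\rho).\tag{4.10}$$

The relative entropy is at most the sandwiched Rényi divergence of order two [14]. Hence
$$S(\Gamma\|\sigma\otimes\rho)\le2\log\|\sigma^{-1/4}\tilde\Gamma\sigma^{-1/4}\|_2\le2\log\big(1+\delta/\sqrt\eta\big).$$
The last step uses the triangle inequality, $\mathrm{Tr}\,\gamma^2\sigma^{-1}\le1$, and $\|\sigma^{-1}\|\le\zeta/\eta$. The finite-dimensional result of [14] applies after truncation to the eigenspaces of $\mathcal L$ below a cutoff. The cutoff can be removed because $\Gamma$ has finite rank and $\sigma^{\pm1}$ are bounded.

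For the first term of Eq. (4.10), write $\log\sigma=\log(\eta/\zeta)+F$ with $F=\log(1+e^{-t\mathcal L}/\eta)$. Then $\|F\|_2\le\sqrt\zeta/\eta$. The difference $\Gamma_1-\gamma$ is the partial trace of $(\tilde\Gamma-\gamma\otimes\rho^{1/2})\rho^{1/2}$, so $\|\Gamma_1-\gamma\|_2\le\delta/\sqrt\zeta$ by the Cauchy–Schwarz inequality. Replacing $\Gamma_1$ by $\gamma$ thus costs at most $\delta/\eta$, and
$$\Delta S_A\ge\log\zeta-\mathrm{Tr}\,\gamma\log(e^{-t\mathcal L}+\eta)-o(1).$$

By Eq. (4.7), $\mathrm{Tr}\,\gamma e^{-\lambda t\mathcal L}\to(1+\lambda)^{-d/2}$ for all $\lambda\ge0$. In the state $\gamma$, the observable $t\mathcal L$ therefore converges in law to a Gamma variable $\xi$ of mean $d/2$. The second term above tends to $-\mathbb E\log(e^{-\xi}+\eta)$, which increases to $d/2$ as $\eta\to0$. The lower and upper bounds agree, and we arrive at
$$\Delta S_A=\frac d2\log\frac{e\chi\ell}{2\pi}+\log|D|+o(1).\tag{4.11}$$

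With $d=1$ and $|D|=\pi$, this is the first formula in Eq. (1.4). It is the entropy of a Gaussian of variance $\chi\ell$, minus $\log2$ for the unbroken spin flip. Apart from that subtraction, it has the form obtained for gapped chains in [6].

## 5 Breaking of the full $SU(2)$ group

The arguments of Sec. 4 carry over with $d=2$ once we check the four steps that depend on the group.

**The group integral.** Under the Haar measure, $\theta_g$ has density $\frac12\sin\theta$ on $[0,\pi]$. Hence Eq. (4.3) holds with $d=2$. This gives the lower bounds in parts (i) and (ii).

**Counting the sectors.** We take $R=(Q^x)^2+(Q^y)^2$. Lemma 4 again gives Eq. (4.5). Let $\Pi_{jm}$ project onto total spin $j$ and $Q^z=m$, where $R=j(j+1)-m^2$. At fixed $m$, the spins kept by $\Pi$ form a range $\mathcal J_m=\{|m|,\dots,J\}$, possibly empty, with $J\le\ell/2$. Therefore
$$\sum_{j\in\mathcal J_m}(2j+1)=(J+1)^2-m^2\le N:=\Lambda\ell+\ell/2+1 .$$

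Regard $\rho_{jm}=\Pi_{jm}\rho\Pi_{jm}$ as an operator on the multiplicity space of spin $j$. By Schur's lemma, $\rho_G$ consists of $2j+1$ copies of $(2j+1)^{-1}\sum_m\rho_{jm}$ for each $j$. Since $\mathrm{Tr}X^n$ is superadditive on positive operators,
$$\mathrm{Tr}\rho_G^n\ge\sum_{j,m}(2j+1)^{1-n}\,\mathrm{Tr}\rho_{jm}^n .$$
The operator $\rho^{1/2}\Pi\rho^{1/2}$ is block diagonal in $m$, because $\rho$ commutes with $Q^z$. The triangle inequality, followed by Hölder's inequality with weights $2j+1$, gives
$$\|\rho^{1/2}\Pi\rho^{1/2}\|_n^n\le\sum_m\Big(\sum_{j\in\mathcal J_m}\|\rho_{jm}\|_n\Big)^n\le N^{n-1}\,\mathrm{Tr}\rho_G^n .\tag{5.1}$$
This replaces Eq. (4.6) and completes part (ii).

**The orbit.** The state $U_g\rho U_g^\dagger$ depends only on the unoriented image of the $z$ axis. Thus Eq. (2.2) holds with $D$ the upper unit hemisphere, and $|D|=2\pi$. We let $U_u$ be the rotation that takes the $z$ axis to $u$ around an axis in the $xy$ plane.

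Let $\beta\le\pi/2$ be the polar angle of $u$. For the unit derivative in the polar direction, $iU_u^\dagger\partial U_u$ is a component of $\mathbf Q$ along a unit vector in the $xy$ plane. For the azimuthal direction, it is such a component plus $\pm\tan(\beta/2)Q^z$. The cross terms have zero expectation, by invariance under rotations around $z$. Hence
$$2\,\omega\big((Q^x)^2\big)\le\mathcal E\le2\,\omega\big((Q^x)^2\big)+\omega\big((Q^z)^2\big).\tag{5.2}$$
Lemma 3 and Eq. (4.8) now give Eq. (1.1). For $0\le\Delta<1$, Proposition 5 gives $\mathcal E/\ell\to2\chi$.

**The Gaussian limit.** The distance $\vartheta$ on $D$ is again the angle $\theta_g$ of $U_u^\dagger U_v$. Two points of $D$ can be within $r$ of antipodal only if both are within $r$ of the equator, so such pairs have measure $O(r^3)$. The heat kernel facts of Sec. 4.3 follow from those on the sphere by reflection.

For $\vartheta=|w|/\sqrt\ell$, the rotation $U_u^\dagger U_v$ is within $O(\vartheta)$ of the identity. Its Euler decomposition is
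$$U_u^\dagger U_v=e^{i\phi Q^z}e^{i\vartheta Q^x}e^{-i\phi Q^z}e^{i\varepsilon Q^z},\qquad\varepsilon=O(\vartheta).$$
Dropping the last factor changes $\rho^{1/2}U_u^\dagger U_v\rho^{1/2}$ by at most $|\varepsilon|\,\omega((Q^z)^2)^{1/2}=o(1)$ in trace norm. The factors $e^{\pm i\phi Q^z}$ commute with $\rho$. Equation (4.2) therefore gives
$$\|\rho^{1/2}U_u^\dagger U_v\rho^{1/2}-e^{-\chi|w|^2/2}\rho\|_1\to0,$$
which is the pointwise limit needed for Eq. (4.9).

Equation (4.11) thus holds with $d=2$ and $|D|=2\pi$, and
$$\Delta S_A^{SU(2)}=\log(e\chi\ell)+o(1).\tag{5.3}$$
This completes the proof of the theorem.

## 6 Conclusions

We have proved that the entanglement asymmetry of the critical XXZ chain grows as $\frac12\log\ell$ for $U(1)$ and as $\log\ell$ for $SU(2)$ at every $-1<\Delta<1$. The proof uses neither a continuum limit nor a continuation in the Rényi index. For $0\le\Delta<1$, the von Neumann constants require no information on replica surfaces. They depend on the transverse two-point function through $\chi$, and on the volume of the orbit of the anisotropy axis. The latter dependence is the origin of the relation (1.5).

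Several questions remain open. We have not determined the Rényi constants, which would require a version of Eq. (4.2) in higher Schatten norms. For $\Delta<0$ we do not have the inequality (3.2). In that range we have obtained neither the von Neumann constant nor the Rényi upper bound. Finally, deciding whether the $\log\ell/\ell$ term of [8] is present requires a much finer estimate than Eq. (4.9).

## A Estimates on the low-energy states

### A.1 Proof of Lemma 1

We use Araki's expansion [15]. The case $p=2$ is an energy-tail bound of the kind proved in [16].

On a ring, regard the ground state $\psi$ as a matrix $\Psi$ with rows in $A$ and columns in the complement $\bar A$. Then $\Psi\Psi^\dagger=\rho$, and $\|X\Psi\|_p=\|X\rho^{1/2}\|_p$ for every $X$ on $A$. Write $H_L=H_0+V$ with $H_0=H_A+H_{\bar A}$. The coupling $V$ is a sum of six products $v\otimes w$ of single-site operators, each factor having norm at most $1/2$.

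The $k$-fold commutator of $H_A$ with $v$ has at most $(k+1)!$ nonzero terms, each of norm at most $(3/2)^k\|v\|$. Thus, for $0\le t\le\tau$,
$$\|e^{tH_A}ve^{-tH_A}\|\le(1-3t/2)^{-2}\|v\|\le2,$$
and similarly for $w$.

Now $V(t)=e^{tH_0}Ve^{-tH_0}$ acts on matrices as a sum of six products of a left and a right multiplication. Its norm with respect to any $\|\cdot\|_p$ is therefore at most $24$. By the Dyson series, $\mathcal D=e^{\tau H_0}e^{-\tau H_L}$ has norm at most $e^{24\tau}=e^8$. Moreover,
$$(K^{-1}\otimes1)\psi=e^{\tau(E_L-E_A-E_{\bar A})}\big(1\otimes e^{-\tau(H_{\bar A}-E_{\bar A})}\big)\mathcal D\psi ,$$
where $E_{\bar A}$ is the lowest eigenvalue of $H_{\bar A}$. The middle factor is a right multiplication by a contraction, and $E_L-E_A-E_{\bar A}\le\|V\|\le3/2$. This proves the bound on the ring. It passes to the limit $L\to\infty$ by continuity. ∎

### A.2 Proof of Lemma 2

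Since $K$ commutes with $Q^z$, the Euler decomposition reduces the claim to $U=e^{i\theta Q^x}$. For every $k\ge1$,
$$\|KUK\|^{2k}\le\mathrm{Tr}\,(K^2UK^2U^\dagger)^k .\tag{A.1}$$
We evaluate this trace in the random loop representation [17].

Rotate the odd sites by $\pi$ around $z$. This turns $Q^x$ into $\sum_j(-1)^jS_j^x$. Choose the basis in which $(2S^x,2S^y,2S^z)$ are the Pauli matrices $(\sigma^3,\sigma^1,\sigma^2)$. Each bond term $h$ of $H_A$ then satisfies
$$-h=\tfrac\lambda2\mathsf X+\tfrac{1-\lambda}2\mathsf B-\tfrac14,\qquad\lambda=\tfrac{1-\Delta}2\in(0,1).$$
Here $\mathsf X$ exchanges the two spins and $\mathsf B=\sum_{a,b}|aa\rangle\langle bb|$.

Expanding the exponentials places links on each bond, along a time circle of length $4k\tau$. The links form independent Poisson processes: crosses $\mathsf X$ at rate $\lambda/2$ and bars $\mathsf B$ at rate $(1-\lambda)/2$. A world line that meets a link moves to the other site of the bond. It keeps its time direction at a cross and reverses it at a bar. The lines close into loops, and $S^x$ is constant along each loop.

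The operators $U$ and $U^\dagger$ sit on $2k$ defect lines, spaced $2\tau$ apart in time. Summing over the spin of a loop gives the weight $2\cos(\theta m/2)$. Here $m$ is the sum of $\pm(-1)^j$ over the points where the loop meets the defects, with the sign distinguishing $U$ from $U^\dagger$. Therefore
$$\mathrm{Tr}\,(K^2UK^2U^\dagger)^k=\mathrm{Tr}K^{4k}\;\mathbb E\prod_{\rm loops}\cos(\theta m/2),\tag{A.2}$$
where $\mathbb E$ refers to the Poisson law reweighted by $2^{\#\text{loops}}$. Note that $\mathrm{Tr}K^{4k}\le2^\ell$.

For each defect line and each $j=4i+1$ with $0\le i<\lfloor\ell/4\rfloor$, we define a window. It consists of the bonds that touch the sites $j,j+1,j+2$, at times within $\tau$ of the line. The windows are disjoint. Call a window good if it contains exactly four links, arranged as follows. Moving away from the line in either time direction, one meets a cross on $(j+1,j+2)$ and then a bar on $(j,j+1)$. A good window contains a closed loop that meets the defect only at $j$ and $j+2$. This loop has $m=\pm2$ and contributes a factor $\cos\theta$.

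Adding a link changes the number of loops by at most one. Hence, conditionally on all the links outside a window, that window is good with probability at least
$$2^{-4}\,\mathbb P_0(\text{good})\big/\mathbb E_0\big[2^{\mathcal N}\big].$$
Here $\mathbb P_0$ is the Poisson law and $\mathcal N$ is the number of links in the window. This ratio is bounded below by a constant $p_0>0$ that depends only on $\Delta$.

We bound all the other factors in Eq. (A.2) by one and condition on the windows successively. Using $1-|\cos\theta|\ge\frac12\sin^2\theta$, we get
$$\mathbb E\prod_{\rm loops}|\cos(\theta m/2)|\le\big(1-p_0+p_0|\cos\theta|\big)^{2k\lfloor\ell/4\rfloor}\le e^{-kp_0\lfloor\ell/4\rfloor\sin^2\theta}.$$
Taking the $2k$-th root of Eq. (A.1) and letting $k\to\infty$ proves the lemma. ∎

### A.3 Proof of Lemma 3

We use the reflection positivity of the six-vertex model [18]. After the same sublattice rotation, $H_L$ commutes with the six-vertex transfer matrix $\mathsf T$ with weights $(1,1,\sqrt{2+2\Delta})$ [19]. In the $S^z$ basis, the ground state $\psi$ has positive entries in the sector of zero magnetisation, where $\mathsf T$ is nonnegative and primitive. Hence $\psi$ is the Perron vector of $\mathsf T$ in that sector.

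Let $\Theta$ be the reflection $j\mapsto1-j$ combined with the reversal of all $S^z$. We represent a vector $\sum\Psi_{\sigma\sigma'}|\sigma\rangle\otimes\Theta|\sigma'\rangle$ on the two halves of the ring by the matrix $\Psi$.

Reflecting a vertex configuration and reversing all its arrows preserves its weight. It also preserves the arrows on the two horizontal edges that cross the reflection axis. Summing over these two arrows shows that $\mathsf T$ acts as $\Psi\mapsto\sum_{i=1}^4B_i\Psi B_i^T$, with real matrices $B_i$. This map preserves positive semidefiniteness. The identity matrix is a nonnegative vector of zero magnetisation, and its normalised iterates converge to $\psi$. Thus the matrix of $\psi$ is positive semidefinite. For real $X$ supported on one half,
$$\langle\psi|X\otimes\Theta X\Theta^{-1}|\psi\rangle=\mathrm{Tr}(\Psi X\Psi X^T)\ge0 .$$

Take $X=\sum_{j=1}^k(-1)^jS_j^x$ or $X=\sum_{j=1}^kS_j^z$. In both cases, $\Theta X\Theta^{-1}$ is minus the same charge on the sites $1-k,\dots,0$. The charges of adjacent intervals of equal length therefore have nonpositive correlation.

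The variance $v(k)$ of the charge on $k$ sites then obeys $v(2k)\le2v(k)$, so $v(2^i)\le2^i/4$. Splitting $A$ according to the binary expansion of $\ell$ gives
$$\sqrt{v(\ell)}\le\frac{\sqrt\ell}{2(1-2^{-1/2})}\le\sqrt{3\ell}.$$
The case $a=y$ follows by symmetry. ∎

### A.4 Proof of Lemma 4

Apply Eq. (3.2) with $a=x$ and $b_j=b/2$ to the ring of even length $\ell$ or $\ell+1$. This ring differs from $A$ by at most two bonds and one site. We obtain, for all real $b$,
$$\tilde H\ge bQ^x-\tfrac12b^2\ell-4 .\tag{A.3}$$

We now localise in the value of $Q^x$, as in the IMS formula for Schrödinger operators. Let $\phi_y=(2\pi\ell)^{-1/4}e^{-(Q^x-y)^2/4\ell}$. Set $b=y/\ell$ in Eq. (A.3), multiply by $\phi_y$ on both sides, and integrate over $y$. This gives
$$\int dy\,\phi_y\tilde H\phi_y\ge\frac{(Q^x)^2}{2\ell}-\frac92 .$$
On the left, the matrix elements of $\tilde H$ between charges $q$ and $q'$ are multiplied by $e^{-(q-q')^2/8\ell}$.

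The only part of $\tilde H$ that changes $Q^x$ is $\frac{1-\Delta}2\sum_j(S_j^yS_{j+1}^y-S_j^zS_{j+1}^z)$. It changes $Q^x$ by $\pm2$ and has norm at most $\ell/4$. The left-hand side is therefore at most $\tilde H+1/8$. This proves the claim for $a=x$, and the case $a=y$ follows by rotation. ∎

## B The Gaussian limit of the charge

We prove Proposition 5 by constructing, inside $A$, an approximate conjugate variable to $Q^x$. The construction uses the filter of quasi-adiabatic continuation [20]. The final step is a version of Stein's method, in the spirit of the theory of quantum fluctuation operators [21].

**Spectral weight.** Let $\Omega$ and $\hat H\ge0$ be the vacuum and the Hamiltonian in the GNS representation of $\omega$. Let $Q_I^a$ be the charge of an interval $I$. Let $Q'$ be the same sum with weight $1/2$ on the two end sites, so that $\|Q_I^a-Q'\|\le1/2$.

Take $b_j=b/2$ on the bonds inside $I$ in Eq. (3.2), and zero elsewhere. Second-order perturbation theory in $b$ gives
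$$\langle Q'\psi|(H_L-E_L)^{-1}|Q'\psi\rangle\le\frac{|I|}{8J_a}.$$
The spectral weight of $Q'\psi$ below an energy $\epsilon$ is thus at most $\epsilon|I|/(8J_a)$. These spectral measures converge weakly as $L\to\infty$, because the finite-volume dynamics converge. Hence
$$\|1_{[0,\epsilon)}(\hat H)\,Q_I^a\Omega\|\le\sqrt{\epsilon|I|/(8J_a)}+\tfrac12 .\tag{B.1}$$

At high energies we use the sum rule
$$\langle Q_I^a\Omega|\hat H|Q_I^a\Omega\rangle=\tfrac12\,\omega\big([Q_I^a,[H,Q_I^a]]\big).\tag{B.2}$$
This is $O(|I|)$ for $a=x$. It is $O(1)$ for $a=z$, since only the two boundary bonds contribute.

For $\Delta>0$, Eqs. (B.1) and (B.2) with $\epsilon=\ell^{-1/2}$ give $\omega((Q^z)^2)=O(\sqrt\ell)$. For $\Delta=0$, the exact correlation $\omega(S_0^zS_r^z)=-\sin^2(\pi r/2)/(\pi r)^2$ [22] gives $\omega((Q^z)^2)=O(\log\ell)$.

**The conjugate variable.** Fix $0<\epsilon<1$. Let $0\le\varphi\le1$ be smooth, compactly supported in $(0,\infty)$, and equal to one on $[\epsilon,1/\epsilon]$. There is a real Schwartz function $f$ with $\int dt\,f(t)e^{iEt}=i\,\mathrm{sgn}(E)\varphi(|E|)$. The operator $P_j=\int dt\,f(t)S_j^x(t)$ is self-adjoint and satisfies
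$$P_j\Omega=i\varphi(\hat H)S_j^x\Omega .$$
Let $P_j^{(r)}$ be its normalised partial trace onto the sites $[j-r,j+r]$. By the Lieb–Robinson bound [23], $\|P_j-P_j^{(r)}\|$ decays faster than any power of $r$.

Set $r=\lfloor\ell^{1/8}\rfloor$ and $I=\{r+1,\dots,\ell-r\}$, and define
$$\hat q=\frac{Q^x}{\sqrt\ell},\qquad\hat p=\frac1{\sqrt\ell}\sum_{j\in I}P_j^{(r)},\qquad\hat a=\hat q+i\hat p .$$
All three operators are supported in $A$. Below, $o(1)$ refers to $\ell\to\infty$ at fixed $\epsilon$, and $C$ is independent of $\epsilon$. Up to a vector of norm $o(1)$, we have $\hat a\Omega=\ell^{-1/2}(1-\varphi(\hat H))Q_I^x\Omega$. Equations (B.1) and (B.2) give
$$\|\hat a\Omega\|\le C\sqrt\epsilon+o(1).\tag{B.3}$$

The operators $B^{(r)}=-i[\sum_{k\in\mathbb Z}S_k^x,P_0^{(r)}]$ converge in norm to some $B$. Indeed, consecutive terms differ by at most $Cr\|P_0^{(r+1)}-P_0^{(r)}\|$, which is summable. The commutator $-i[\hat q,\hat p]$ is $\ell^{-1}$ times the sum over $I$ of the translates of $B^{(r)}$. Clustering therefore gives
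$$\big\|\big(-i[\hat q,\hat p]-\omega(B)\big)\Omega\big\|\to0 .\tag{B.4}$$
Counting the nonzero terms also gives $\|[\hat q,[\hat q,\hat p]]\|=O(r^2/\sqrt\ell)=o(1)$.

Since $\hat p=i(\hat q-\hat a)$,
$$\omega(-i[\hat q,\hat p])=2\,\omega(\hat q^2)-2\,\mathrm{Re}\langle\hat q\Omega|\hat a\Omega\rangle .$$
By Lemma 3 and Eqs. (B.3) and (B.4), $|2\omega(\hat q^2)-\omega(B)|\le C\sqrt\epsilon+o(1)$. The number $\omega(B)$ does not depend on $\ell$, and $\epsilon$ is arbitrary. It follows that $\chi=\lim\omega(\hat q^2)$ exists and that $|\omega(B)-2\chi|\le C\sqrt\epsilon$.

**The differential equation.** Let $M(s)=\rho^{1/2}e^{is\hat q}\rho^{1/2}$. Writing $2\hat q=\hat a+\hat a^\dagger$, we find
$$M'(s)=\frac i2\,\rho^{1/2}\Big(e^{is\hat q}\hat a+\hat a^\dagger e^{is\hat q}+[e^{is\hat q},\hat a^\dagger]\Big)\rho^{1/2}.$$
Each of the first two terms has trace norm at most $\|\hat a\rho^{1/2}\|_2=\|\hat a\Omega\|$. For the third, Taylor's formula and the bound on the double commutator give, in operator norm,
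$$[e^{is\hat q},\hat a^\dagger]=-ie^{is\hat q}\big(\hat p-e^{-is\hat q}\hat p\,e^{is\hat q}\big)=s\,e^{is\hat q}[\hat q,\hat p]+o(1).$$
By Eq. (B.4), we may replace $[\hat q,\hat p]\rho^{1/2}$ by $i\omega(B)\rho^{1/2}$, with an error $o(1)$ in $\|\cdot\|_2$. Therefore
$$\|M'(s)+\chi sM(s)\|_1\le C(1+|s|)\sqrt\epsilon+o(1),$$
uniformly for bounded $s$. The left-hand side does not depend on $\epsilon$, so it tends to zero uniformly for bounded $s$. Integrating the derivative of $e^{\chi s^2/2}M(s)$ from $M(0)=\rho$ proves Eq. (4.2). ∎
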